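\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\ang}{\mathbin{\&}}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\A}{\mathfrak A}
\newcommand{\B}{\mathfrak B}
\newcommand{\K}{\mathfrak K}

\title{Kleene Algebra with Tests for Angelic and Demonic Nondeterminism: Completeness under Hypotheses}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a finite axiomatization, in the style of Kleene algebra with tests (KAT), of iterative programs with angelic and demonic choice. It is complete for refinement and equivalence, whether the atomic actions are relations or arbitrary games. It stays complete under Hoare assertions about arbitrary programs, and under mutually recursive contracts that bound an action by a program. This answers a question of Mamouras. A syntactic condition on the contracts can be removed at the price of one auxiliary sort. Angelic choice helps even with programs that do not use it: under contracts, no finite set of axioms in the language of KAT is complete for relations. For relational actions the theory is complete for exponential time. Two further rules give a complete calculus for comparing recursive programs with iterative specifications.
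\end{abstract}

\section{Introduction}

A nondeterministic choice in a program is \emph{demonic} if the environment resolves it, and \emph{angelic} if it is resolved in the program's favor. A program with both kinds of choice is a game between two players. Mamouras \cite{Mam16} studied such programs in an uninterpreted setting. He gave complete calculi for their partial-correctness assertions $\{p\}f\{q\}$, under hypotheses of the same form about the atomic actions.

Hoare assertions describe one program at a time. They cannot say that a transformation preserves the meaning of a program, or that one program refines another. For demonic programs, these statements are the subject of Kleene algebra with tests \cite{Koz94,Koz97}, whose finitely many axioms prove every valid equation \cite{KS96}. At the end of \cite{Mam16}, Mamouras asks for a theory of this kind for dual nondeterminism. He adds that it must accommodate hypotheses if it is to be of practical use.

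There are two obstacles. First, angelic choice destroys the distributive law $x(y+z)=xy+xz$, where $+$ is demonic choice. The classical completeness proof relies on this law to encode automata as matrices. Second, KAT itself handles hypotheses badly. Suppose that every step of the action $a$ is a step of $b$ or a step of $c$. Then the conclusion of
\begin{equation}\label{eq:intro}
a\le b+c\quad\Longrightarrow\quad aaa\;\le\; bbb+ccc+bca+abc+cab
\end{equation}
holds for all binary relations, but Kleene algebra cannot derive it. Moreover, derivability in Kleene algebra is undecidable already for hypotheses with a single letter on the left \cite{DKPP19}.

We show that angelic choice, the source of the first obstacle, removes the second. It lets us form the conjunction of two specifications inside the algebra. Conjunctions supply the loop invariants for which one would otherwise need matrices. They also keep the information that is lost when $a$ is simply replaced by $b+c$.

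\paragraph{Our Contribution}
We allow two kinds of hypotheses. The first kind consists of Hoare assertions about arbitrary programs. The second consists of \emph{contracts} $a\le e$ and $p\le e$, which bound an atomic action or a test by a program. Our results are as follows.
\begin{itemize}
\item[$-$] A finite list of equations and one induction rule derive all valid refinements and equivalences of game schemes, under Hoare assertions and \emph{productive} contracts (Theorem~\ref{thm:first}). Each atomic action may be a relation or an arbitrary game. The weak and strong Hoare theories of \cite{Mam16} are both fragments of this theory.
\item[$-$] With one auxiliary Boolean sort, the axioms are complete for all contracts (Theorem~\ref{thm:second}). For relational actions, validity is $\mathsf{EXPTIME}$-complete (Theorem~\ref{thm:exp}). Once a hypothesis may have two letters on its left, no effective axiomatization exists.
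\item[$-$] Without angelic choice, no finite set of valid axioms is complete under contracts (Theorem~\ref{thm:nofinite}). The argument adapts one of Andr\'eka.
\item[$-$] Completeness extends to programs with general recursion and termination requirements, as long as they are compared with an iterative specification (Theorem~\ref{thm:rec}).
\end{itemize}
The loops of a specification always have the partial-correctness meaning of \cite{Mam16}. We do not axiomatize full Game Logic.

\paragraph{Outline of paper}
We fix the syntax and semantics in \S\ref{sec:prelim} and present the axioms in \S\ref{sec:algebra}. The main completeness theorem is proved in \S\ref{sec:first}. In \S\ref{sec:second} we treat arbitrary contracts and complexity. We show in \S\ref{sec:nofinite} that the language of KAT is insufficient, and we add recursion in \S\ref{sec:rec}. Related work is discussed in \S\ref{sec:related}, and \S\ref{sec:concl} concludes.

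\section{Preliminaries: Game Schemes and Hypotheses}\label{sec:prelim}

\begin{definition}[Syntax]
Fix finite sets of atomic tests and atomic actions. Some of the actions are declared \emph{non-angelic}. \emph{Tests} $p,q$ are built from atomic tests by the Boolean operations $0,1,+,\cdot,\neg$. \emph{Game schemes} are given by
\[
e,f,g ::= p \mid a \mid f+g \mid f\ang g \mid fg \mid f^*.
\]
Here $+$ is demonic choice, $\ang$ is angelic choice, and $f^*$ repeats $f$ until the demon decides to stop. The angel wins if a test fails or if the play never ends. Composition binds more tightly than the two choices. In inductions on schemes, tests count as leaves.
\end{definition}

We record the meaning of a scheme from the demon's side, so that the order agrees with that of KAT.

\begin{definition}[Interpretations]
A \emph{transformer} on a set $S$ is a monotone map $F:\wp S\to\wp S$ with $F(\emptyset)=\emptyset$. We read $F(X)$ as the set of states from which the demon can force termination in $X$. It is \emph{non-angelic} if $F(X)=\{u\mid (u,v)\in R\text{ for some }v\in X\}$ for some relation $R$.

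An \emph{interpretation} $I$ has a state space $S$, possibly empty. It assigns a subset of $S$ to each atomic test, and hence a subset $I_p$ to each test $p$. It assigns a transformer $I(a)$ to each action, which must be non-angelic if $a$ is so declared. It extends to schemes by
\begin{align*}
I(p)(X)&=I_p\cap X, & I(f+g)(X)&=I(f)(X)\cup I(g)(X),\\
I(fg)(X)&=I(f)(I(g)(X)), & I(f\ang g)(X)&=I(f)(X)\cap I(g)(X),
\end{align*}
and $I(f^*)(X)$ is the least set $Y$ with $X\cup I(f)(Y)\subseteq Y$. We say that $I$ \emph{satisfies} $f\le g$ if $I(f)(X)\subseteq I(g)(X)$ for all $X$. For a set $H$ of inequalities, $H\models f\le g$ means that every interpretation that satisfies $H$ satisfies $f\le g$. An equation is a pair of inequalities.
\end{definition}

\begin{observation}[Agreement With Game Functions]
In \cite{Mam16} a program denotes a game function $\phi\subseteq S\times\wp S$, which lists what the angel can guarantee. The formula $F(X)=\{u\mid(u,S\setminus X)\notin\phi\}$ is a bijection from game functions to transformers. It translates the operations of that paper as follows:
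\begin{gather*}
\mathsf{id}=1,\qquad \bot=0,\qquad f\sqcap g=f+g,\qquad f\sqcup g=f\ang g,\\
\mathsf{if}\ p\ \mathsf{then}\ f\ \mathsf{else}\ g=pf+(\neg p)g,\qquad
\mathsf{while}\ p\ \mathsf{do}\ f=(pf)^*\neg p.
\end{gather*}
The assertion $\{p\}f\{q\}$ becomes $pf(\neg q)\le0$, and a Boolean axiom $p$ becomes $\neg p\le0$. Declaring no action non-angelic gives the class $\mathit{All}$ of \cite{Mam16}, and declaring all of them non-angelic gives $\mathit{Dem}$. In the latter case, schemes without $\ang$ have their usual relational meaning.
\end{observation}

\begin{definition}[Hypotheses]
A \emph{Hoare hypothesis} is an inequality $r\le0$, where $r$ is any scheme. A \emph{contract} is an inequality $a\le e$ or $p\le e$, where $e$ is any scheme.

A scheme is \emph{silent} according to the following rules. Tests and schemes $f^*$ are silent, and actions are not. The schemes $f+g$ and $f\ang g$ are silent if $f$ or $g$ is. The scheme $fg$ is silent if both $f$ and $g$ are. A scheme is \emph{productive} if it is not silent and has no silent subterm of the form $f\ang g$. A contract is productive if its right side is.
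\end{definition}

An action may have several contracts, and the contracts may refer to one another cyclically. For example, $a\le b+c$, $a\le aa$, $a\le b\,a\,c+d$ and $1\le\mathit{push}\cdot\mathit{pop}$ are productive contracts. A guarded bound $pa\le e$ is equivalent to the contract $a\le e+(\neg p)a$.

\section{An Algebra for Dual Nondeterminism}\label{sec:algebra}

\begin{definition}[Angelic KAT]
An \emph{angelic Kleene algebra with tests} (AKAT) is a structure $(\A,+,\ang,\cdot,{}^*,0,1)$ with two distinguished subsets, the \emph{tests} and the \emph{commands}. We require that $(\A,+,\ang)$ is a distributive lattice with join $+$, meet $\ang$ and least element $0$. The tests carry an operation $\neg$ and form a Boolean algebra under $+,\cdot,\neg,0,1$. Finally, the axioms of Figure~\ref{fig:axioms} must hold.

A \emph{valuation} sends atomic tests to tests, non-angelic actions to commands, and the remaining actions to arbitrary elements. We write $H\vdash f\le g$ if $f\le g$ follows from $H$ and the axioms in quasi-equational logic. Equivalently, it holds in every AKAT under every valuation that satisfies $H$.
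\end{definition}

\begin{figure}[t]
\[
\begin{array}{ll@{\qquad}ll}
(\mathrm{A1})& (xx')y=x(x'y),\quad 1y=y,\quad x1=x &
(\mathrm{A5})& 1+xx^*\le x^*\\[2pt]
(\mathrm{A2})& 0y=0,\quad x0=0 &
(\mathrm{A6})& xy\le y\ \Rightarrow\ x^*y\le y\\[2pt]
(\mathrm{A3})& (x+x')y=xy+x'y,\quad (x\ang x')y=xy\ang x'y &
(\mathrm{A7})& p(y\ang z)=py\ang z\\[2pt]
(\mathrm{A4})& xy\le x(y+z) &
(\mathrm{A8})& c(y+z)=cy+cz
\end{array}
\]
\caption{The axioms. The variable $p$ ranges over tests, $c$ over commands, and $x,x',y,z$ over all elements.}
\label{fig:axioms}
\end{figure}

\begin{theorem}[Soundness]\label{thm:sound}
If $H\vdash f\le g$, then $H\models f\le g$.
\end{theorem}
\begin{proof}
The transformers on a set form an AKAT. Its tests are the maps $X\mapsto P\cap X$, and its commands are the non-angelic transformers. For (A6), suppose that $F(G(X))\subseteq G(X)$. Then $G(X)$ satisfies the inclusion that defines $F^*(G(X))$, so $F^*(G(X))\subseteq G(X)$. The other axioms are immediate from the definitions.
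\end{proof}

\begin{lemma}[Basic Facts]\label{lem:basic}
Let $U$ be the scheme $(a_1+\dots+a_n)^*$, where $a_1,\dots,a_n$ are all the atomic actions. The following hold in every AKAT under every valuation.
\begin{enumerate}
\item Composition is monotone in both arguments.
\item If $y\le z$, then $py=pz\ang y$. In particular, $py\le y$.
\item $y+x(x^*y)\le x^*y$.
\item $eU\le U$ and $e\le U$ for every scheme $e$.
\end{enumerate}
\end{lemma}
\begin{proof}
Part (1) follows from (A3) and (A4). For (2), we have $py=p(z\ang y)=pz\ang y$. For (3), multiply (A5) by $y$ on the right. In (4), the inequality $eU\le U$ is proved by induction on $e$. Tests use (2), actions use (A5), the two choices use (A3), composition uses (1), and star uses (A6). Since $1\le U$, we also get $e=e1\le eU\le U$.
\end{proof}

\begin{example}
We derive \eqref{eq:intro} for a non-angelic $a$. Put $b'=a\ang b$ and $c'=a\ang c$. The hypothesis and lattice distributivity give $a=b'+c'$. By (A8) and (A3),
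\[
a(y+z)=ay+az=b'y+c'y+b'z+c'z.
\]
Working from right to left, we find that $aaa$ is the sum of the eight products of three factors from $\{b',c'\}$. Two of them lie below $bbb$ and $ccc$. In each of the other six, some $b'$ is followed cyclically by $c'$. We bound these two factors by $b$ and $c$, and the third by $a$. The result is $bca$, $abc$ or $cab$.

Under this hypothesis, Kleene algebra is sound for languages closed under the rule ``from $ubv$ and $ucv$ infer $uav$'' \cite{DKPP19}. No two of the five words in \eqref{eq:intro} differ in exactly one position. They therefore form a closed language, and it omits $aaa$. So Kleene algebra does not derive \eqref{eq:intro}.
\end{example}

\section{First Completeness Theorem: Productive Contracts}\label{sec:first}

Fix a finite set $H$ of Hoare hypotheses and contracts, and a scheme $g$. Fix also an AKAT $\A$ and a valuation that satisfies $H$. We identify schemes with their values in $\A$.

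We will build one finite interpretation $I$ from a finite sublattice of $\A$. It overestimates the demon's power in every scheme, but it does not overestimate it in $g$. The estimate is also sharp enough for $I$ to satisfy $H$.

\begin{definition}[Closure]\label{def:closure}
For schemes $e$ and $k$, define a set $\cl(e,k)$ of formal products:
\begin{align*}
\cl(e,k)&=\{ek\} &&\text{if $e$ is a test or an action},\\
\cl(e,k)&=\{ek\}\cup\cl(e_1,k)\cup\cl(e_2,k) &&\text{if $e$ is $e_1+e_2$ or $e_1\ang e_2$},\\
\cl(e,k)&=\{ek\}\cup\cl(e_1,e_2k)\cup\cl(e_2,k) &&\text{if $e$ is $e_1e_2$},\\
\cl(e,k)&=\{ek\}\cup\cl(e_1,ek) &&\text{if $e$ is $e_1^*$}.
\end{align*}
Let $C$ be the union of $\{1,U\}$, of $\cl(g,1)$, and of the sets $\cl(r,U)$ for all Hoare hypotheses $r\le0$ in $H$. The cardinality of $C$ is linear in the size of $g$ and $H$.
\end{definition}

Let $L$ be the sublattice of $\A$ generated by $0$, the members of $C$, and the elements $pU$ for tests $p$. It is distributive and finitely generated, hence finite. Its greatest element is $U$, by Lemma~\ref{lem:basic}(4).

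Let $S$ be the set of nonzero join-irreducible elements of $L$, with the order of $L$. For $y\in L$ put
\[
[y]=\{s\in S\mid s\le y\}.
\]
By Birkhoff's representation theorem, $y\mapsto[y]$ is a lattice isomorphism from $L$ onto the down-sets of $S$. In particular $[\sum X]=\dn X$ for $X\subseteq S$, where $\dn X$ is the downward closure of $X$.

\begin{definition}[The Free Interpretation]
For an action $a$ and $y\in L$, let $a^\sharp(y)$ be the least element of $L$ above $ay$. It exists because $ay\le U$ and $L$ is finite and closed under meets. The interpretation $I$ has state space $S$, and
\[
I_p=[pU]\quad\text{for atomic tests $p$},\qquad\qquad
I(a)(X)=\bigl[a^\sharp\bigl(\textstyle\sum X\bigr)\bigr].
\]
\end{definition}

\begin{lemma}\label{lem:welldef}
$I$ is an interpretation. For every test $p$ and every $y\in L$, we have $I_p=[pU]$, $py\in L$ and $I(p)([y])=[py]$.
\end{lemma}
\begin{proof}
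The map $a^\sharp$ is monotone, and $a^\sharp(0)=0$ because $a0=0$. So $I(a)$ is a transformer. If $a$ is non-angelic, then (A8) gives $a^\sharp(y+z)=a^\sharp(y)+a^\sharp(z)$. Hence $I(a)$ preserves unions. Since $S$ is finite, $I(a)$ is induced by the relation $\{(s,t)\mid s\in I(a)(\{t\})\}$.

We have $(p+q)U=pU+qU$, and $pqU=pU\ang qU$ by Lemma~\ref{lem:basic}(2). So $p\mapsto[pU]$ preserves joins, meets, $0$ and $1$, and therefore also complements. This proves $I_p=[pU]$ for all tests. The remaining claims follow from $py=pU\ang y$.
\end{proof}

\begin{lemma}[Simulation]\label{lem:sim}
For every scheme $e$ and every $y\in L$ there is an element $e^\sharp(y)\in L$ such that
\[
I(e)([y])=[e^\sharp(y)]\qquad\text{and}\qquad ey\le e^\sharp(y).
\]
\end{lemma}
\begin{proof}
We use induction on $e$. For a test take $p^\sharp(y)=py$. For an action the claim holds by definition, since $\sum[y]=y$. For the two choices take $e_1^\sharp(y)+e_2^\sharp(y)$ and $e_1^\sharp(y)\ang e_2^\sharp(y)$, and use (A3). For a composition take $e_1^\sharp(e_2^\sharp(y))$, and note that
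\[
(e_1e_2)y=e_1(e_2y)\le e_1\,e_2^\sharp(y)\le e_1^\sharp(e_2^\sharp(y)).
\]

Now consider $e^*$. The set $I(e^*)([y])$ is reached from $\emptyset$ by finitely many applications of $Y\mapsto[y]\cup I(e)(Y)$. By the induction hypothesis this map preserves down-sets. So $I(e^*)([y])=[z]$ for some $z\in L$, and $y+e^\sharp(z)\le z$. It follows that $ez\le e^\sharp(z)\le z$. By (A6), $e^*y\le e^*z\le z$.
\end{proof}

\begin{lemma}[Exactness on the Closure]\label{lem:exact}
If $k\in C$ and $\cl(e,k)\subseteq C$, then $I(e)([k])\subseteq[ek]$.
\end{lemma}
\begin{proof}
We use induction on $e$. Tests are covered by Lemma~\ref{lem:welldef}. For an action we have $ak\in L$, so $a^\sharp(k)=ak$. The two choices follow from (A3), because $[\,\cdot\,]$ preserves joins and meets. For a composition,
\[
I(e_1)(I(e_2)([k]))\subseteq I(e_1)([e_2k])\subseteq[e_1(e_2k)].
\]
For $e^*$, the induction hypothesis and Lemma~\ref{lem:basic}(3) give
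\[
[k]\cup I(e)([e^*k])\subseteq[k+e(e^*k)]\subseteq[e^*k].
\]
So $[e^*k]$ contains the least set with this closure property, which is $I(e^*)([k])$.
\end{proof}

These two lemmas concern down-sets only, whereas a hypothesis must hold for all sets of states. Productivity closes the gap.

\begin{lemma}[Productivity]\label{lem:prod}
If $e$ is productive, then $I(e)(\dn X)=I(e)(X)$ for all $X\subseteq S$.
\end{lemma}
\begin{proof}
For schemes $e$ with no silent subterm of the form $e_1\ang e_2$, we prove two claims by simultaneous induction:
\begin{enumerate}
\item[(i)] $I(e)(\dn X)\subseteq\dn I(e)(X)$;
\item[(ii)] if $e$ is not silent, then $I(e)(\dn X)=I(e)(X)$.
\end{enumerate}
For a scheme that is not silent, (ii) implies (i).

An action satisfies (ii) because $\sum\dn X=\sum X$. For a test $p$, the complement of $I_p$ is the down-set $I_{\neg p}$. So $s\in I_p$ and $s\le t\in X$ imply $t\in I_p\cap X$, which gives (i). Both claims are preserved by $+$. In $e_1\ang e_2$ neither operand is silent, so (ii) is preserved.

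For $e_1e_2$, claim (i) for $e_2$ gives
\[
I(e_1e_2)(\dn X)\subseteq I(e_1)\bigl(\dn I(e_2)(X)\bigr).
\]
Now (i) for $e_1$ yields (i) for $e_1e_2$. If $e_1$ is not silent, then (ii) for $e_1$ yields (ii) in the same way. If $e_2$ is not silent, then (ii) follows directly from (ii) for $e_2$.

For $e^*$, let $Y=I(e^*)(X)$. Then $\dn X\subseteq\dn Y$ and $I(e)(\dn Y)\subseteq\dn I(e)(Y)\subseteq\dn Y$. Hence $I(e^*)(\dn X)\subseteq\dn Y$.
\end{proof}

\begin{lemma}\label{lem:hyp}
If all contracts in $H$ are productive, then $I$ satisfies $H$.
\end{lemma}
\begin{proof}
Let $X\subseteq S$ and $y=\sum X$, so that $[y]=\dn X$. For a Hoare hypothesis $r\le0$, Lemma~\ref{lem:exact} gives
\[
I(r)(X)\subseteq I(r)([U])\subseteq[rU]=[0]=\emptyset.
\]
For the right side $e$ of a contract, Lemmas~\ref{lem:sim} and~\ref{lem:prod} give $ey\le e^\sharp(y)$ and $[e^\sharp(y)]=I(e)(X)$.

If the contract is $a\le e$, then $ay\le ey\le e^\sharp(y)$. By minimality, $a^\sharp(y)\le e^\sharp(y)$. This says that $I(a)(X)\subseteq I(e)(X)$.

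If the contract is $p\le e$, then $py\le ey\le e^\sharp(y)$. Hence $I(p)(X)\subseteq[py]\subseteq I(e)(X)$.
\end{proof}

\begin{theorem}[Completeness]\label{thm:first}
Let $H$ be a finite set of Hoare hypotheses and productive contracts. For all game schemes $f$ and $g$, the following are equivalent:
\begin{enumerate}
\item $H\models f\le g$.
\item Every finite interpretation that satisfies $H$ satisfies $f\le g$.
\item $H\vdash f\le g$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly (1) implies (2), and (3) implies (1) by Theorem~\ref{thm:sound}. Assume (2). Take any AKAT with a valuation that satisfies $H$, and construct $I$ as above. It is finite, and it satisfies $H$ by Lemma~\ref{lem:hyp}. So it satisfies $f\le g$. By Lemmas~\ref{lem:sim} and~\ref{lem:exact},
\[
[f^\sharp(1)]=I(f)([1])\subseteq I(g)([1])\subseteq[g1].
\]
Therefore $f=f1\le f^\sharp(1)\le g1=g$ in the given algebra.
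\end{proof}

\section{Arbitrary Contracts: Completeness and Complexity}\label{sec:second}

\begin{observation}[Productivity Is Needed]
For a non-angelic $a$, the implication $a\le1\Rightarrow a\le aa$ is valid. It is a standard example of a relational fact that Kleene algebra misses \cite{HK03}, and our axioms miss it too.

Consider the monotone maps on the chain $0<1<2$ that fix $0$, under pointwise maximum and minimum and under composition. Let $x^*(n)$ be the least $m\ge n$ with $x(m)\le m$. Let the zero map and the identity be the tests, and let every map be a command. This is an AKAT. The map $a(n)=\max(n-1,0)$ lies below the identity, but $a(a(2))<a(2)$.
\end{observation}

The difficulty is that the state space $S$ of \S\ref{sec:first} is ordered. It disappears if the lattice $L$ is Boolean. Transformers are not closed under complement, but they are contained in a Boolean algebra on which they act.

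\begin{definition}[Boolean Extension]
A \emph{Boolean extension} of an AKAT $\A$ is a Boolean algebra $\B$ that contains $\A$ as a sublattice and has the same $0$. Composition is extended to a map $\A\times\B\to\B$. The axioms of Figure~\ref{fig:axioms} must hold with $y$ and $z$ ranging over $\B$. We write $H\vdash_b f\le g$ for derivability in this theory, which again has finitely many axioms.
\end{definition}

\begin{theorem}[Completeness]\label{thm:second}
Let $H$ be any finite set of Hoare hypotheses and contracts. Then $H\models f\le g$ iff $H\vdash_b f\le g$.
\end{theorem}
\begin{proof}
For soundness, extend the transformers on a set by all maps from its powerset to itself, with pointwise Boolean operations. The verification of the axioms never uses monotonicity of $y$ or $z$.

For completeness, repeat \S\ref{sec:first} with two changes. Let $U$ be the greatest element of $\B$. Let $L$ be the Boolean subalgebra of $\B$ generated by $C$ and the elements $pU$. In Lemmas~\ref{lem:basic}--\ref{lem:exact}, elements of $L$ enter the axioms only as values of $y$ and $z$. So those proofs remain valid, and Lemma~\ref{lem:basic}(4) is now trivial.

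The join-irreducible elements of $L$ are its atoms, so $\dn X=X$ for every $X\subseteq S$. The conclusion of Lemma~\ref{lem:prod} therefore holds for every scheme. The proofs of Lemma~\ref{lem:hyp} and Theorem~\ref{thm:first} now apply to all contracts.
\end{proof}

\begin{theorem}[Complexity]\label{thm:exp}
Suppose that all actions are non-angelic. Given a finite set $H$ of Hoare hypotheses and contracts and two schemes $f,g$, deciding $H\models f\le g$ is $\mathsf{EXPTIME}$-complete.
\end{theorem}
\begin{proof}
The problem contains the strong Hoare theory of while game schemes, which is $\mathsf{EXPTIME}$-hard \cite[\S7]{Mam16}.

For the upper bound, view interpretations as labelled graphs. Let $h$ be a map from $M$ to $M'$ that preserves edges, and preserves and reflects atomic tests. An induction on $e$ shows that
\begin{equation}\label{eq:hom}
M(e)(h^{-1}(Y))\subseteq h^{-1}(M'(e)(Y)).
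\end{equation}
In the star case, the right side has the closure property that defines the left side.

Regard $C$ from Definition~\ref{def:closure} as a set of formal products, with $U$ as a formal symbol. A \emph{type} is a pair $(\alpha,\Gamma)$, where $\alpha$ is a truth assignment to the atomic tests and $\Gamma\subseteq C$. We require that $U\in\Gamma$, and that $rU\notin\Gamma$ for every Hoare hypothesis $r\le0$. We also require the following whenever the product on the right is in $C$:
\begin{align*}
\alpha\models p\text{ and }k\in\Gamma&\ \Rightarrow\ pk\in\Gamma,\\
e_1k\in\Gamma\text{ or }e_2k\in\Gamma&\ \Rightarrow\ (e_1+e_2)k\in\Gamma,\\
e_1k\in\Gamma\text{ and }e_2k\in\Gamma&\ \Rightarrow\ (e_1\ang e_2)k\in\Gamma,\\
e_1(e_2k)\in\Gamma&\ \Rightarrow\ (e_1e_2)k\in\Gamma,\\
k\in\Gamma\text{ or }e(e^*k)\in\Gamma&\ \Rightarrow\ e^*k\in\Gamma.
\end{align*}
Start with the graph whose states are all types, with tests read off from $\alpha$. It has an $a$-edge from $(\alpha,\Gamma)$ to $(\alpha',\Gamma')$ iff $ak\in\Gamma$ whenever $ak\in C$ and $k\in\Gamma'$. Writing $J$ for the current graph, repeat the following steps as long as possible.
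\begin{itemize}
\item[$-$] Delete an $a$-edge $(\tau,\tau')$ if $\tau\notin J(e)(\{\tau'\})$ for some contract $a\le e$.
\item[$-$] Delete a state $\tau\in J_p$, with its edges, if $\tau\notin J(e)(\{\tau\})$ for some contract $p\le e$.
\end{itemize}
Let $J$ be the final graph, and let $X_k$ be the set of its states whose second component contains $k$. We claim that
\[
H\models f\le g\quad\text{iff}\quad J(f)(X_1)\subseteq X_{g1}.
\]

The induction of Lemma~\ref{lem:exact}, now based on the conditions on types and edges, gives $J(e)(X_k)\subseteq X_{ek}$ whenever $k\in C$ and $\cl(e,k)\subseteq C$. Since $X_U$ contains all states, $J$ satisfies the Hoare hypotheses. It satisfies the contracts on singletons, hence on all sets, because their left sides preserve unions. So $H\models f\le g$ implies $J(f)(X_1)\subseteq J(g)(X_1)\subseteq X_{g1}$.

Conversely, let $M$ satisfy $H$, and let $Z$ be a set of its states. Put $v(1)=Z$, let $v(U)$ be the set of all states, and put $v(ek)=M(e)(v(k))$. Map a state $u$ to the type $h(u)$ that consists of its truth assignment and of $\{k\in C\mid u\in v(k)\}$. This map preserves edges into the initial graph. By \eqref{eq:hom} and the contracts in $M$, no deletion step removes the image of a state or an edge of $M$. So $h$ maps $M$ into $J$, and $Z=h^{-1}(X_1)$. If $J(f)(X_1)\subseteq X_{g1}$, then \eqref{eq:hom} gives
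\[
M(f)(Z)\subseteq h^{-1}(X_{g1})=M(g)(Z).
\]

For inputs of size $n$ there are $2^{O(n)}$ states and edges. Evaluating a scheme by nested fixpoint iteration takes time $2^{O(n^2)}$. The whole procedure therefore runs in exponential time.
\end{proof}

\begin{observation}[Two Letters Are Too Many]
Take disjoint sets $A$ and $B$ of non-angelic actions. Let $H$ consist of $ab\le ba$ and $ba\le ab$ for all $a\in A$ and $b\in B$. For regular expressions $f$ and $g$, we have $H\models f\le g$ iff the rational subset of $A^*\times B^*$ denoted by $f$ is included in the one denoted by $g$. Indeed, under $H$ the relation denoted by a word depends only on its two projections. For the converse, let $A^*\times B^*$ act on itself.

Inclusion of rational relations is undecidable \cite{Ber79}, and non-inclusion is recursively enumerable. So the valid implications are not recursively enumerable, and no effective calculus derives exactly these.
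\end{observation}

\section{The Language of KAT Does Not Suffice}\label{sec:nofinite}

One might hope to prove implications such as \eqref{eq:intro} by adding a few laws to KAT. This cannot be done. In this section all actions are non-angelic. A \emph{relational algebra} is a KAT of binary relations on a set, with the usual operations.

\begin{theorem}[No Finite Axiomatization]\label{thm:nofinite}
For every $k\ge1$ there are an implication and a finite algebra $\K$ in the signature of KAT with the following properties.
\begin{enumerate}
\item The implication is valid. Its hypotheses are contracts of the form $a\le b+c$, and its conclusion uses only actions, $+$ and composition.
\item The implication fails in $\K$.
\item $\K$ satisfies every universal sentence with at most $k$ variables that holds in all relational algebras.
\end{enumerate}
\end{theorem}
\begin{proof}
Choose an odd $m>2k^2$. The \emph{left letters} are $a$ and $a_{i,c}$, and the \emph{right letters} are $b$ and $b_{i,c}$, for $i\in\mathbb Z_m$ and colors $c\in\{0,1\}$. We say that $a_{i,c}$ \emph{clashes} with $b_{i,1-c}$ and with $b_{i+1,c}$. There are no other clashes. Each letter clashes with at most two letters, and with at most one of each index.

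The hypotheses are $a\le a_{i,0}+a_{i,1}$ and $b\le b_{i,0}+b_{i,1}$ for all $i$. The conclusion is
\[
ab\le\sum_{i,c}\bigl(a_{i,c}\,b_{i,1-c}+a_{i,c}\,b_{i+1,c}\bigr).
\]
Given an $a$-edge followed by a $b$-edge, the hypotheses supply colors $c_i$ for the first and $c'_i$ for the second. If no clash occurred, we would have $c'_i=c_i$ and $c'_{i+1}\ne c_i$ for all $i$. This would be a proper two-coloring of an odd cycle. So the implication is valid.

Call a set of left letters \emph{closed} if it contains $a$ whenever it contains both $a_{i,0}$ and $a_{i,1}$ for some $i$. The closed sets form a semilattice $A$, where $x\vee x'$ is the closure of $x\cup x'$. Define $B$ in the same way from the right letters. For $x\in A$ and $y\in B$, let $\varphi(x,y)=1$ if some pair in $x\times y$ does not clash, and let $\varphi(x,y)=0$ otherwise.

The algebra $\K$ has carrier $\{0,1\}\times A\times B\times\{0,1\}$, componentwise sum, and product
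\[
(\varepsilon,x,y,z)(\varepsilon',x',y',z')=
\bigl(\varepsilon\varepsilon',\ \varepsilon x'\vee\varepsilon'x,\ \varepsilon y'\vee\varepsilon'y,\ \varepsilon z'\vee\varepsilon'z\vee\varphi(x,y')\bigr).
\]
Here $1x=x$ and $0x=\emptyset$. The only tests are $0=(0,\emptyset,\emptyset,0)$ and $1=(1,\emptyset,\emptyset,0)$, and $w^*=(1+w)(1+w)$. Interpret a left letter $\sigma$ as $(0,\{\sigma\},\emptyset,0)$ and a right letter $\tau$ as $(0,\emptyset,\{\tau\},0)$. Then the hypotheses hold and the right side of the conclusion is $0$, but $ab\ne0$. This proves (2).

For (3), take $k$ elements of $\K$, with middle components $x_1,\dots,x_k\in A$ and $y_1,\dots,y_k\in B$. Let $A'$ and $B'$ consist of all joins of these components, including $\emptyset$. The set $\K'=\{0,1\}\times A'\times B'\times\{0,1\}$ is a subalgebra that contains the given elements. It suffices to embed $\K'$ in a relational algebra.

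Call a set $P$ of left letters \emph{prime} if $a\notin P$ or $P$ meets $\{a_{i,0},a_{i,1}\}$ for every $i$. A prime set meets $x\vee x'$ iff it meets $x$ or $x'$. Prime sets $Q$ of right letters are defined likewise. A pair $(P,Q)$ of prime sets is \emph{good} if $\varphi(x,y)=1$ whenever $x\in A'$ meets $P$ and $y\in B'$ meets $Q$. Since $\varphi$ is monotone, it is enough to check this for the generators $x_j$ and $y_l$.

\medskip\noindent
\emph{Claim.} If $x\in A'$, $y\in B'$ and $\varphi(x,y)=1$, then there is a good pair $(P,Q)$ such that $x$ meets $P$ and $y$ meets $Q$.

\smallskip\noindent
Choose $\sigma\in x$ and $\tau\in y$ that do not clash. If $\tau\ne b$, take $Q=\{\tau\}$, and let $P$ consist of all left letters that do not clash with $\tau$. The case $\sigma\ne a$ is symmetric.

Suppose that $\sigma=a$ and $\tau=b$. If $y_l\neq\emptyset$ and $\varphi(x_j,y_l)=0$, then $x_j$ has at most two letters. At most $2k^2$ letters occur in such sets $x_j$, so some index $i_0$ occurs in none of them. Choose colors with $c_{i+1}\ne c_i$ for all $i\ne i_0$, and put
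\[
P=\{a\}\cup\{a_{i,c_i}\mid i\in\mathbb Z_m\},\qquad
Q=\{b\}\cup\{b_{i,c_i}\mid i\in\mathbb Z_m\}.
\]
Any clash between $P$ and $Q$ involves a left letter of index $i_0$. If $x_j$ meets $P$, $y_l$ meets $Q$ and $\varphi(x_j,y_l)=0$, then $x_j$ contains such a letter. This contradicts the choice of $i_0$. So $(P,Q)$ is good, and the claim is proved.

\medskip
Take as states the good pairs together with two new states $s$ and $t$. Represent $(\varepsilon,x,y,z)$ by the relation with the following edges:
\begin{itemize}
\item[$-$] all loops, if $\varepsilon=1$;
\item[$-$] $s\to(P,Q)$, if $x$ meets $P$;
\item[$-$] $(P,Q)\to t$, if $y$ meets $Q$;
\item[$-$] $s\to t$, if $z=1$.
\end{itemize}
Sums are preserved by primeness. Products are preserved by goodness and the claim. Star is preserved because a path has at most two edges other than loops.

Finally, the representation is injective. All prime pairs $(P,\emptyset)$ and $(\emptyset,Q)$ are good. If $x\not\subseteq x'$ are closed, then the complement of $x'$ is prime, and it meets $x$ but not $x'$. The same holds for right letters. The components $\varepsilon$ and $z$ can be read off from the edges $s\to s$ and $s\to t$.
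\end{proof}

A finite set of universal axioms has a bounded number of variables. So if it is sound for relations, it misses one of these implications. By Theorem~\ref{thm:first}, all of them are derivable in AKAT.

\section{A Complete Calculus for Recursion and Termination}\label{sec:rec}

The free interpretation depends only on $H$ and $g$, and the scheme $f$ enters only through Lemma~\ref{lem:sim}. We can therefore allow a much richer language on the left of a refinement.

\begin{definition}[Recursive Schemes and Their Calculus]
\emph{Recursive schemes} extend game schemes by a constant $\top$, procedure variables $\xi$, and binders $\mu\xi.f$ and $\nu\xi.f$. They denote monotone maps on $\wp S$, which need not preserve $\emptyset$. The constant $\top$ maps every set to $S$. The binders denote least and greatest fixpoints in the pointwise order. Atomic actions are interpreted as before.

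The judgments are $H,\Theta\vdash_r f\le g$, where $\Theta$ is a finite set of further inequalities. They are closed under enlarging $\Theta$, and under quasi-equational reasoning from $H$, $\Theta$ and the axioms. We keep $x0=0$ only for atomic actions $x$, and we add $x\le\top$.

For a finite set $\Pi$ of pairs of closed terms, let $\Pi[f]$ be the set of inequalities $fy\le z$ with $(y,z)\in\Pi$. There are two more rules, in which $\xi$ must not be free in $\Theta$:
\[
\frac{H,\Theta,\Pi[\xi]\vdash_r\Pi[f]}{H,\Theta\vdash_r\Pi[\mu\xi.f]}\ (\mu)
\qquad\quad
\frac{H,\Theta\vdash_r\Pi[\nu\xi.f]\qquad H,\Theta,\Pi[\xi]\vdash_r\Pi'[f]}{H,\Theta\vdash_r\Pi'[\nu\xi.f]}\ (\nu)
\]
\end{definition}

Infinite recursion is won by the angel under $\mu$ and by the demon under $\nu$. For example, $\nu\xi.(pf\xi+\neg p)$ is a while loop that is required to terminate. The two binders may be nested freely. Rule $(\mu)$ is Hoare's rule for recursive procedures \cite{Hoa71}, with programs as assertions.

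\begin{theorem}[Completeness]\label{thm:rec}
Let $H$ be a finite set of Hoare hypotheses and productive contracts over game schemes, and let $g$ be a game scheme. For every closed recursive scheme $f$, we have $H\models f\le g$ iff $H\vdash_r f\le g$. This relation is decidable.
\end{theorem}
\begin{proof}
For the soundness of $(\mu)$, consider the monotone maps that satisfy $\Pi$. They are closed under arbitrary pointwise unions, and the premise says that they are closed under the body $f$. So they include its least fixpoint. For $(\nu)$, give $\xi$ the value of $\nu\xi.f$.

For completeness, let $\A$ be the algebra of closed recursive schemes modulo derivability from $H$. Carry out the construction of \S\ref{sec:first} with $U=\top$. It uses $x0=0$ only for atomic actions. So we obtain a finite interpretation $I$ that satisfies $H$, with $I(g)([1])\subseteq[g1]$. We represent each element of $L$ by a closed term.

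Call a monotone map $F$ on $\wp S$ \emph{tame} if it preserves down-sets. For such a map, let $\Pi_F$ be the set of pairs $(y,z)$ in $L$ with $F([y])=[z]$. Let $\rho$ assign tame maps to the free variables of a recursive scheme $e$, and let $\Theta_\rho$ be the union of the sets $\Pi_{\rho(\xi)}[\xi]$. We claim that the value $F$ of $e$ under $I$ and $\rho$ is tame, and that
\[
H,\Theta_\rho\vdash_r\Pi_F[e].
\]

The proof is by induction on $e$, with bound variables renamed apart. The claim is immediate for variables and for $\top$. The operations of game schemes are handled by the derivations in Lemma~\ref{lem:sim}.

For a binder with body $e'$, the fixpoint $F$ is reached in finitely many steps $F_0,F_1,\dots$, because $S$ is finite. Here $F_0$ is the constant map with value $\emptyset$ for $\mu$, and with value $S$ for $\nu$. By the induction hypothesis every $F_n$ is tame, and hence so is $F$.

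For $\mu\xi.e'$, apply the induction hypothesis with $\xi\mapsto F$. Since $F$ is a fixpoint, this gives the premise of $(\mu)$ for $\Pi_F$.

For $\nu\xi.e'$, the axiom $x\le\top$ gives $\Pi_{F_0}[\nu\xi.e']$. The induction hypothesis with $\xi\maps\to F_n$ and rule $(\nu)$ then lead from $\Pi_{F_n}[\nu\xi.e']$ to $\Pi_{F_{n+1}}[\nu\xi.e']$. This proves the claim.

If $H\models f\le g$, the claim gives $H\vdash_r f1\le z$, where $[z]=I(f)([1])\subseteq I(g)([1])\subseteq[g1]$. Hence $H\vdash_r f\le g$.

The argument also shows that every underivable inequality fails in a finite interpretation that satisfies $H$. Searching simultaneously for a derivation and for such an interpretation decides the problem.
\end{proof}

Taking $g=0$, we obtain a complete calculus for partial- and total-correctness assertions about recursive programs with dual nondeterminism. Recursion cannot be allowed on both sides, because inclusion of context-free languages is not recursively enumerable.

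\section{Related Work}\label{sec:related}

Our starting point is the Hoare logic of \cite{Mam16}. Its completeness proofs also use finite free interpretations, whose states are truth assignments to the tests. Our states record in addition which continuations of the specification the demon can complete. This is what allows two programs to be compared, and it accommodates hypotheses about compound programs. The Hoare theory of recursion without angelic choice is studied in \cite{Mam14}.

Goranko \cite{Gor03} and Venema \cite{Ven03} axiomatized the algebra of games without iteration. Algebras with iteration and both kinds of choice appear in the work of von Wright \cite{vW04} and of Furusawa and Struth \cite{FS15}. On the side of modal logic, Parikh \cite{Par85} proved completeness for dual-free Game Logic, and Peleg \cite{Pel87} for concurrent dynamic logic. These logics have negation, and they do not treat contracts. For full Game Logic, the completeness argument of \cite{EHKMV19} relies on a system that Kloibhofer \cite{Klo23} showed to be incomplete. Abou El Wafa and Platzer \cite{AP24} give a complete calculus for an extension of the logic. We know of no published finite axiomatization that covers both choices, iteration, tests and relational actions under the hypotheses considered here.

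Hoare hypotheses are well understood in KAT \cite{KS96}. Other classes of hypotheses are treated in \cite{KM14,DKPP19,PRW24}, mainly with respect to language models. Under hypotheses, these models differ from the relational ones \cite{HK03}. Theorems~\ref{thm:first}--\ref{thm:exp} show that for contracts the relational theory is decidable and finitely axiomatizable, although derivability in Kleene algebra is undecidable \cite{DKPP19}.

Several ingredients of our proofs have known origins. The free interpretation is a filtration in the tradition of Kozen and Parikh \cite{KP81}. The map $a^\sharp$ is a best abstract transformer in the sense of Cousot and Cousot \cite{CC79}. Intersections of specifications serve as loop invariants in the completeness proof of Das, Doumane and Pous \cite{DDP18}, where they must be encoded as regular expressions. Boolean extensions resemble dynamic algebras \cite{Pra91}. The graph in Theorem~\ref{thm:exp} is similar to the templates used for answering path queries from views \cite{CGLV00}. The implications in \S\ref{sec:nofinite} are a variant of those with which Andr\'eka showed that relations under union and composition are not finitely axiomatizable (see \cite{AM11}). The phenomenon is hers, and we gave a direct proof for contracts and the signature of KAT.

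\section{Discussion \& Conclusion}\label{sec:concl}

We have axiomatized refinement and equivalence for iterative programs with angelic and demonic choice, under Hoare assertions and contracts. The proof needs neither matrices nor determinization, because angelic choice provides the invariants directly. For the same reason, the algebra proves relational facts that lie beyond every finite sound extension of KAT in its own language.

Two limitations remain. Our specifications cannot contain loops that are required to terminate, since Lemma~\ref{lem:exact} depends on iteration being a least fixpoint. In addition, our hypotheses do not include equations between longer words, such as those of \cite{KM14}. No effective calculus can handle all such equations, and it would be useful to know which restricted classes can be combined with contracts.

\end{document}
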